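\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{bijection}{Bijection}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setT}{\mathbb{T}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\NCM}{\mathrm{NCM}}
\newcommand{\PATHS}{\mathrm{PATH}}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\DES}{\mathrm{Des}}
\newcommand{\CDES}{\mathrm{cDes}}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\pmaj}{pmaj}
\DeclareMathOperator{\shift}{shift}
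\DeclareMathOperator{\rot}{rot}

\title{Cyclic descents and cyclic sieving on skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the standard Young tableaux of a skew shape other than a connected ribbon
admit a cyclic sieving action, then they admit one which rotates cyclic descent
sets and sieves separately for each number of cyclic descents. For two rows
whose lengths are divisible by the order of the group, we construct a sieving
action explicitly and refine it further. This supplies the action
interpolating between Catalan objects of types $A$ and $B$ that was asked for
by Alexandersson, Linusson, Potka and Uhlin.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our starting point is the family of polynomials
\begin{equation}\label{eq:XY}
X_{n,s}(q)=\qbinom{2n}{n}-\qbinom{2n}{n-s-1},\qquad
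Y_{n,s}(q)=\qbinom{2n}{n}-q^{s+1}\qbinom{2n}{n-s-1}.
\end{equation}
At $q=1$ they count standard Young tableaux of shape $(n+s,n)/(s)$. As $s$ runs
from $0$ to $n$, they lead from the Catalan number of type $A$ to that of type $B$.

\begin{definition}[Cyclic sieving, \cite{RSW}]
Let a cyclic group $C_m=\langle g\rangle$ of order $m$ act on a finite set $X$,
and let $\omega$ be a primitive $m^{\text{th}}$ root of unity. The triple
$(X,C_m,f(q))$ \emph{exhibits the cyclic sieving phenomenon} (CSP) if $g^i$ has
exactly $f(\omega^i)$ fixed points for every integer $i$.
\end{definition}

Alexandersson, Linusson, Potka and Uhlin \cite{ALPU} studied sieving actions for
\eqref{eq:XY} in the cases $s=0,1,n$. At both ends they gave refinements by the
number of cyclic descents. In \cite[Section~3]{ALPU} they asked for an explicit
action of order $n$ for every $s$, and for a refinement valid for every $s$.

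Behind these questions lie two existence theorems. The first, due to
Alexandersson, Pfannerer, Rubey and Uhlin \cite[Theorem~46]{APRU}, says that if
$m$ divides all row lengths of a skew shape $\theta$, then some action of $C_m$
on $\SYT(\theta)$ is sieved by the major index; see \cite{Pfa26} for a recent
extension. The second, due to Adin, Reiner and Roichman \cite{ARR}, says that
descents on $\SYT(\theta)$ extend to cyclic descents unless $\theta$ is a
connected ribbon. For rectangles, promotion accounts for both structures
\cite{Rho}. For general shapes the two theorems have separate proofs, and the
explicit map of Huang \cite{Hua} that rotates cyclic descents need not have the
order required for sieving.

\subsection{Overview of our results}

Our main theorem shows that the two structures can always be realized together.
Let $f^\theta(q)$ be the major index generating function of $\SYT(\theta)$, and
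let $f_k^\theta(q)$ be that of the set $\SYT_{\cdes}(\theta,k)$ of tableaux with
$k$ cyclic descents.

\begin{theorem}[Section~\ref{sec:general}]\label{thm:main}
Let $\theta$ be a skew shape with $N$ boxes which is not a connected ribbon, and
fix a cyclic descent map on $\SYT(\theta)$. For $m\mid N$, the following are
equivalent.
\begin{enumerate}
\item $f^\theta(\xi)\geq0$ whenever $\xi^m=1$.
\item Some action of $C_m$ makes $(\SYT(\theta),C_m,f^\theta(q))$ a CSP triple.
\item Some action of $C_m=\langle g\rangle$ satisfies
$\CDES(gT)=\CDES(T)+N/m$ and makes
\[
\bigl(\SYT_{\cdes}(\theta,k),\,C_m,\,f_k^\theta(q)\bigr)
\]
a CSP triple for every $k$.
\end{enumerate}
These conditions hold if $m$ divides every row length of $\theta$.
\end{theorem}

Criteria of the type (1)$\Leftrightarrow$(2) go back to \cite{APRU}; the new
statement is (3). The proof also counts the fixed points with any prescribed
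cyclic descent set.

In Section~\ref{sec:tworows} we construct an action explicitly, for every
two-row skew shape whose row lengths are divisible by $m$
(Theorems~\ref{thm:tworow} and~\ref{thm:refined}). It is the cyclic shift on an
explicit set of binary words. For the family \eqref{eq:XY} the result reads as
follows.

\begin{theorem}[Section~\ref{sec:AB}]\label{thm:AB}
For $0\le s\le n$ and $n\geq 2$ there is an explicit map $\beta_n$ such that
\[
\bigl(\SYT((n+s,n)/(s)),\,\langle\beta_n\rangle,\,X_{n,s}(q)\bigr)
\]
is a CSP triple for $C_n$, and the same holds with $Y_{n,s}(q)$. It is rotation
of non-crossing matchings by two steps for $s=0$, and the shift of binary words
by two steps for $s=n$. If $s\neq n-1$, the tableaux with $k$ cyclic descents
are sieved by
\begin{equation}\label{eq:Xk}
q^{k(k-1)}\frac{[2n]_q}{[k]_q}
\left(\qbinom{n-1}{k-1}^2-\qbinom{n+s}{k-1}\qbinom{n-s-2}{k-1}\right).
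\end{equation}
\end{theorem}

The excluded value $s=n-1$ gives a connected ribbon, which has no cyclic
descents. At $s=0$ and $s=n$, \eqref{eq:Xk} is the type $A$ polynomial (times
$q^n$) and the type $B$ polynomial used for cyclic descents in \cite{ALPU}. Our
refinement records a whole sequence of statistics, of which $k$ is the first.
Already for non-crossing matchings this strengthens the short edge theorem of
\cite{ALPU}, see Corollary~\ref{cor:matchings}.

We point out two limitations. For three or more rows we prove existence only.
Also, \eqref{eq:Xk} interpolates between the two cyclic descent refinements of
\cite{ALPU}. It does not specialize to the $q$-Narayana numbers, so it does not
meet all the wishes listed with the main Narayana problem there.

The two-row arguments are elementary. Theorem~\ref{thm:main} combines an
evaluation at roots of unity with the Hopf trace formula on a torus.

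\section{Preliminaries}

We follow \cite{Mac} for symmetric functions and write $[N]=\{1,\dotsc,N\}$,
identified with $\setZ/N\setZ$ when convenient.

\subsection{Words and paths}

Let $\BW(N,B)$ be the set of binary words of length $N$ with $B$ ones. The map
$\shift_N$ moves each letter one step to the right, cyclically. A \emph{cyclic
peak} of $x$ is an index $i\in[N]$ with $x_ix_{i+1}=01$, where $x_{N+1}=x_1$. It
is a \emph{peak} if $i<N$, and $\pmaj(x)$ is the sum of the peaks.

Read $0$ as an opening and $1$ as a closing bracket, and match brackets from left
to right. The unmatched letters form a word $1^i0^{i'}$, and we call $i$ the
\emph{depth}. It is the largest excess of ones over zeros in a prefix. The words
in $\BW(2n,n)$ of depth at most $s$ are the lattice paths $\PATHS_s(n)$ of
\cite{ALPU}.

\subsection{\texorpdfstring{$q$}{q}-analogs}

We set $\qbinom{a}{b}=0$ unless $0\le b\le a$, and use three standard facts.
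\begin{itemize}
\item (MacMahon, see \cite{FH}.) Words with $A$ zeros, $B$ ones and $k$ peaks have
$\pmaj$ generating function $q^{k^2}\qbinom Ak\qbinom Bk$. The sum over $k$ is
$\qbinom{A+B}{B}$.
\item ($q$-Lucas.) If $0\le a_0,b_0<d$ and $q$ is a primitive $d^{\text{th}}$ root
of unity, then
$\qbinom{a_1d+a_0}{b_1d+b_0}=\binom{a_1}{b_1}\qbinom{a_0}{b_0}$.
\item (\cite{RSW}.) The triple
$\bigl(\BW(N,B),\langle\shift_N\rangle,\qbinom NB\bigr)$ exhibits the CSP.
\end{itemize}

\subsection{Cyclic descents}

For $T\in\SYT(\theta)$, the set $\DES(T)$ consists of all $i$ such that $i+1$ is
in a lower row than $i$, and $\maj(T)$ is its sum. A \emph{cyclic descent map}
assigns to each $T$ a non-empty proper subset $\CDES(T)$ of $[N]$, such that
$\CDES(T)\setminus\{N\}=\DES(T)$ and the fibers over $J$ and $J+1$ have equal size
for all $J$. We write $\cdes(T)=|\CDES(T)|$. Such a map exists if and only if
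$\theta$ is not a connected ribbon \cite{ARR}.

For $I=\{i_1<\dotsb<i_r\}\subseteq[N]$, put
$h_I=h_{i_2-i_1}\dotsm h_{i_r-i_{r-1}}h_{N-i_r+i_1}$. For a symmetric function $F$
of degree $N$, define
\begin{equation}\label{eq:b}
b_J(F)=\sum_{\emptyset\ne I\subseteq J}(-1)^{|J\setminus I|}\langle F,h_I\rangle .
\end{equation}
Exactly $\langle s_\theta,h_I\rangle$ tableaux have $\CDES(T)\subseteq I$, as one
sees after rotating $I$ to contain $N$. Hence, as in \cite{ARR},
\begin{equation}\label{eq:fiber}
|\{T\in\SYT(\theta):\CDES(T)=J\}|=b_J(s_\theta).
\end{equation}

\section{Case of two rows: an explicit action}\label{sec:tworows}

Let $\theta$ have $A$ boxes in the top row and $B$ in the bottom row, with $m$
dividing both $A$ and $B$. Put $N=A+B$ and $g=\shift_N^{N/m}$. We identify a
tableau with the word which has $0$ at the entries of the top row and $1$
elsewhere. Descents become peaks and $\maj$ becomes $\pmaj$.

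If the rows do not overlap, all of $\BW(N,B)$ occurs and $g$ is the desired
action. So suppose they share $C+1\geq1$ columns, and set
\[
c=B-C,\qquad L=N-2C .
\]
Then $1\le c<L$, and $\SYT(\theta)$ consists of the words in $\BW(N,B)$ of depth
less than $c$.

For $y\in\BW(N,C)$, let $\iota_0(y)$ be obtained by changing the first $c$
unmatched zeros to ones. This is the bracket construction of Greene and Kleitman
\cite{GK}. It does not alter the matched pairs, so it is a bijection
\[
\iota_0:\BW(N,C)\longrightarrow\BW(N,B)\setminus\SYT(\theta)
\]
which preserves the set of peaks. In particular,
\begin{equation}\label{eq:difference}
f^\theta(q)=\qbinom NB-\qbinom NC .
\end{equation}
The map $\iota_0$ does not commute with $g$, and our plan is to replace it by one
that does. Cyclic bracketing gives injections between sets of necklaces in
\cite{HS}, but here we must also preserve stabilizers.

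\subsection{Pruning}

Place a word on a circle. A \emph{round of pruning} deletes simultaneously all
pairs of cyclically adjacent letters that read $01$. The surviving letters keep
their original positions as labels. We repeat until the word is constant or
empty. This is the elimination procedure from the theory of the periodic
box-ball system \cite{YYT,KTT}.

Pruning $y\in\BW(N,C)$ leaves $L$ zeros, which we call \emph{defects}. They cut
the circle into $L$ possibly empty \emph{gaps}. Each deleted pair lies in one gap.
Thus, at any stage, what is left of a gap is either empty or begins with $0$ and
ends with $1$. A gap is \emph{deep} if it loses a pair in the last round. If
$C=0$ there are no rounds, and we call all gaps deep.

\begin{definition}\label{def:iota}
Suppose that the defect at position $e$ is the $\delta(e)^{\text{th}}$ defect after
the most recent deep gap. Its \emph{key} is
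\[
\bigl(\delta(e),\ \ e\bmod N/m,\ \ y_ey_{e+1}\dotsm y_{e-1}\bigr),
\]
and keys are compared lexicographically. Let $\iota(y)\in\BW(N,B)$ be obtained
from $y$ by changing the $c$ defects with smallest keys to ones.
\end{definition}

\begin{proposition}\label{prop:iota}
The map $\iota$ is well defined, injective, and commutes with $g$. If pruning $y$
takes $h$ rounds, then the first $h$ rounds delete the same pairs from $\iota(y)$
as from $y$.
\end{proposition}

\begin{proof}
Let $H$ be the stabilizer of $y$ in $\langle g\rangle$. Two defects have the same
key exactly when they are in the same $H$-orbit, so each key occurs $|H|$ times.
Now $|H|$ divides $C$, since $H$ permutes the ones of $y$ freely. It also divides
$m$, and hence $B$. So $|H|$ divides $c$, and the $c$ smallest keys are
unambiguous. Applying $g$ moves the defects without changing their keys, so
$\iota$ commutes with $g$.

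If a defect $e$ with $\delta(e)>1$ is changed, then so is the preceding defect.
Therefore two consecutive defects can read $01$ in $\iota(y)$ only if the gap
between them is deep.

Let $1\le j\le h$, and assume that the first $j-1$ rounds agree for $y$ and
$\iota(y)$. The two words agree inside the gaps. A defect does not form a factor
$01$ with a letter of a neighboring gap, since that gap begins with $0$ and ends
with $1$. Two adjacent defects do not form such a factor either, since deep gaps
are still non-empty before round $j$. So round $j$ agrees as well.

It follows that the defects of $y$ are the positions left at the stage where
pruning $\iota(y)$ leaves exactly $L$ letters. Setting these letters to zero
recovers $y$.
\end{proof}

\begin{definition}
The set of \emph{central words} is
$\CW(\theta)=\BW(N,B)\setminus\iota(\BW(N,C))$.
\end{definition}

Membership is easy to test. Prune $x$. If no stage has exactly $L$ letters, then
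$x$ is central. Otherwise set those $L$ letters of $x$ to zero, obtaining $y$.
Then $x$ is central if and only if $\iota(y)\neq x$.

\begin{example}
Let $A=B=m=6$ and $C=4$, so that $c=2$ and $L=4$. With the defects underlined,
\[
y=\underline0\,0011\,\underline0\,01\,\underline0\,\underline0\,01
\quad\longmapsto\quad
\iota(y)=\underline0\,0011\,\underline1\,01\,\underline1\,\underline0\,01 .
\]
The only deep gap is $0011$. For $A=B=m=3$ and $C=1$, the central words are the
$14$ words in $\BW(6,3)$ which are not rotations of $000111$.
\end{example}

\subsection{The action on tableaux}

We pass to tableaux by the subtraction argument of Garsia and Milne \cite{GM}.

\begin{bijection}\label{bij:Psi}
Given $x\in\CW(\theta)$, replace $x$ by $\iota(\iota_0^{-1}(x))$ as long as its
depth is at least $c$. Call the result $\Psi(x)$.
\end{bijection}

The arrows $\iota_0(y)\to\iota(y)$ split $\BW(N,B)$ into cycles and paths. The
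paths, including those of length zero, start at the words outside the image of
$\iota$ and end at the words outside the image of $\iota_0$. Hence
$\Psi:\CW(\theta)\to\SYT(\theta)$ is a bijection.

\begin{theorem}\label{thm:tworow}
Let $\beta_m=\Psi\circ g\circ\Psi^{-1}$. Then
$(\SYT(\theta),\langle\beta_m\rangle,f^\theta(q))$ is a CSP triple for $C_m$.

If $C\geq1$, let $\CDES(T)$ be the set of cyclic peaks of $\Psi^{-1}(T)$. This is a
cyclic descent map, and $\CDES(\beta_mT)=\CDES(T)+N/m$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:iota}, the number of central words fixed by $g^i$ is the
number of fixed words in $\BW(N,B)$ minus the number in $\BW(N,C)$. The first
claim now follows from \eqref{eq:difference} and the CSP for binary words.

If $C\ge1$ there is at least one round, so $\iota$ preserves the set of cyclic
peaks. Hence $\Psi$ preserves the set of peaks. The number of central words with
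cyclic peak set $J$ is a difference of the corresponding numbers for $\BW(N,B)$
and $\BW(N,C)$, so it is unchanged when $J$ is replaced by $J+1$. Finally, a word
containing both letters has a non-empty proper set of cyclic peaks.
\end{proof}

\subsection{Refinement by the pruning profile}

Let $\kappa=(k_1,\dotsc,k_j)$ be a sequence of positive integers. A word \emph{has
profile $\kappa$} if round $i$ deletes $k_i$ pairs for $1\le i\le j$. Later rounds
are unrestricted. Put
\[
K=k_1+\dotsb+k_{j-1},\qquad N_i=N-2(k_1+\dotsb+k_i),
\]
and, for $A+B=N$ and $K<\min(A,B)$,
\begin{multline}\label{eq:F}
F^{A,B}_\kappa(q)=q^{\sum_ik_i(k_i-1)}\frac{[N]_q}{[k_j]_q}
\qbinom{A-K-1}{k_j-1}\qbinom{B-K-1}{k_j-1}\\
\times\prod_{i=1}^{j-1}\qbinom{N_i+k_i-k_{i+1}-1}{k_i-k_{i+1}} .
\end{multline}
In the next lemma $A$ and $B$ are subject to no divisibility condition. The
sieving statement for $j=1$ is due to Ahlbach and Swanson \cite{AS}. At $q=1$,
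products of this form count level sets of the periodic box-ball system \cite{KTT}.

\begin{lemma}\label{lem:profile}
The words in $\BW(N,B)$ of profile $\kappa$ have $\pmaj$ generating function
$F^{A,B}_\kappa(q)$. This polynomial sieves the action of $\shift_N$ on them.
\end{lemma}

\begin{proof}
Write $k=k_1$. Let $F$ be the generating function, and let $F^\circ$ be its part
coming from words where $N$ is a cyclic peak. A shift adds $k$ to $\pmaj$, except
that it adds $k-N$ when the shifted word has $N$ as a cyclic peak. Thus
$q^kF=(F-F^\circ)+q^NF^\circ$, that is,
\begin{equation}\label{eq:wrap}
F=\frac{[N]_q}{[k]_q}F^\circ .
\end{equation}
The words counted by $F^\circ$ have the form $1z0$, where $z$ has $k-1$ peaks. If
$j=1$, MacMahon's formula gives
$F^\circ=q^{k(k-1)}\qbinom{A-1}{k-1}\qbinom{B-1}{k-1}$, as required.

Let $j>1$, and put $k'=k_2$, $u=k-k'$, $N'=N_1$. Let $F'$ be the generating function
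of the words $x'$ with $A-k$ zeros, $B-k$ ones and profile $(k_2,\dotsc,k_j)$. Each
$z$ arises uniquely from such an $x'$ by inserting $k-1$ factors $01$ into the
slots $0,1,\dotsc,N'$, with at least one at each peak of $x'$. If the slots used are
$t_1\le\dotsb\le t_{k-1}$, then the peaks of $1z0$ are the numbers $t_i+2i$. The
freely chosen slots form a multiset of size $u$ if $N'$ is a cyclic peak of $x'$,
and of size $u-1$ otherwise. By \eqref{eq:wrap} applied to $F'$,
\begin{align*}
F^\circ&=q^{k(k-1)}F'\left(\frac{[k']_q}{[N']_q}\qbinom{N'+u}{u}
+\frac{[N']_q-[k']_q}{[N']_q}\qbinom{N'+u-1}{u-1}\right)\\
&=q^{k(k-1)}F'\,\frac{[k]_q}{[N']_q}\qbinom{N'+u-1}{u}.
\end{align*}
Here we used $[k']_q[N'+u]_q+([N']_q-[k']_q)[u]_q=[k]_q[N']_q$; for $u<0$ both lines
vanish. Hence
\begin{equation}\label{eq:rec}
F=q^{k(k-1)}\frac{[N]_q}{[N']_q}\qbinom{N'+u-1}{u}F',
\end{equation}
and \eqref{eq:F} follows by induction.

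Let $\xi$ have order $d\mid N$. The words fixed by the shift of order $d$ are the
powers $w^d$, and pruning commutes with taking powers. So their number is
$F^{A/d,B/d}_{\kappa/d}(1)$ if $d$ divides $A$, $B$ and all $k_i$, and is zero
otherwise. We compare this with $F(\xi)$.

If $d\nmid k$, then $F(\xi)=0$ by \eqref{eq:wrap}. Suppose $d\mid k$. For $j=1$, the
$q$-Lucas theorem gives $\frac Nk\binom{A/d-1}{k/d-1}\binom{B/d-1}{k/d-1}$ if $d$
divides $A$ and $B$, and zero otherwise. For $j>1$ we have $d\mid N'$, so induction
applies to $F'(\xi)$. If this value is non-zero, then $d\mid u$, and \eqref{eq:rec}
becomes
\[
F(\xi)=\frac{N}{N'}\binom{(N'+u)/d-1}{u/d}F'(\xi).
\]
This is \eqref{eq:rec} at $q=1$ with all parameters divided by $d$.
\end{proof}

\begin{theorem}\label{thm:refined}
Let $K<C$, and let $\SYT_\kappa(\theta)$ be the set of tableaux $\Psi(x)$ with $x$
central of profile $\kappa$. Its major index generating function is
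$F^{A,B}_\kappa(q)-F^{N-C,C}_\kappa(q)$, and
\[
\left(\SYT_\kappa(\theta),\ \langle\beta_m\rangle,\
F^{A,B}_\kappa(q)-F^{N-C,C}_\kappa(q)\right)
\]
exhibits the cyclic sieving phenomenon.
\end{theorem}

\begin{proof}
Let $y\in\BW(N,C)$ take $h$ rounds. These rounds are shared by $\iota(y)$, and they
delete $C$ pairs in all. If either word has profile $\kappa$, its first $j-1$ rounds
delete only $K<C$ pairs. So $h\geq j$, and the other word has profile $\kappa$ too.
Since $\iota$ and $\Psi$ preserve $\pmaj$, both claims follow by subtracting two
instances of Lemma~\ref{lem:profile}.
\end{proof}

\section{Type \texorpdfstring{$A/B$}{A/B} Catalan numbers}\label{sec:AB}

Let $n\ge2$ and $\theta=(n+s,n)/(s)$, so that $A=B=m=n$ and $C=n-s-1$. We first
look at the case $s=0$, which explains the name of the central words.

For $x\in\BW(2n,n)$, the pairs deleted by pruning form a non-crossing matching
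$M(x)\in\NCM(n)$ on $2n$ points. For $y\in\BW(2n,n-1)$, define $M(y)$ in the same
way, joining the two defects as well. The regions of a matching $M$ are the
vertices of a tree whose leaves correspond to the short edges of $M$. The words
$y$ with $M(y)=M$ correspond to the edges of this tree. The words $x$ with $M(x)=M$
correspond to its vertices: the \emph{root} of $x$ is the region outside all arcs,
where an arc runs clockwise from its $0$ to its $1$. A round of pruning $x$ removes
all leaves other than the root.

\begin{lemma}\label{lem:center}
For $s=0$, each matching $M$ comes from exactly one central word $x$. Its root is a
center of the tree, and $\Psi(x)$ is the Dyck word of $M$.
\end{lemma}

\begin{proof}
Both $\iota$ and $\iota_0$ turn the two defects into an arc and keep all other arcs.
So they preserve $M$, and so does $\Psi$. The injection $\iota$ sends the $n$ edges
of the tree to $n$ of its $n+1$ vertices, leaving one central word.

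The two gaps of $y$ are the two sides of its edge, and erasing a gap takes as many
rounds as the height of that side. If just one gap is deep, then the new arc
encloses it, and the root of $\iota(y)$ is the endpoint on the lower side. A vertex
which is not a center is on the strictly lower side of its edge towards the center.
Hence it lies in the image of $\iota$.
\end{proof}

Thus for $s=0$ the map $\iota$ is the familiar cancellation of edges against
non-central vertices of a tree, compare \cite{Ott}. A center is not a leaf as long
as two edges remain. So the profile of a central word records the numbers of
leaves removed when all leaves of the tree are stripped off repeatedly.

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
For $s=n$ take $\beta_n=\shift_{2n}^2$ and use Lemma~\ref{lem:profile}. For $s<n$,
Theorem~\ref{thm:tworow} gives the CSP with $X_{n,s}(q)$. At a root of unity $\xi$ of
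order $d\mid n$, the polynomial $\qbinom{2n}{n-s-1}$ vanishes unless $d\mid s+1$.
Hence $X_{n,s}(\xi)=Y_{n,s}(\xi)$. For $s\le n-2$, formula \eqref{eq:Xk} is the case
$\kappa=(k)$ of Theorem~\ref{thm:refined}. The description at $s=0$ follows from
Lemma~\ref{lem:center}.
\end{proof}

For matchings we can use the full rotation group. The case $j=1$ of the next result
is the short edge theorem in \cite[Section~4]{ALPU}.

\begin{corollary}\label{cor:matchings}
Let $K\le n-2$. Let $\NCM_\kappa(n)$ be the set of matchings whose tree loses
$k_1,\dotsc,k_j$ leaves in the first $j$ strippings. Then
\[
\left(\NCM_\kappa(n),\ \langle\rot_{2n}\rangle,\
q^{-n}\bigl(F^{n,n}_\kappa(q)-F^{n+1,n-1}_\kappa(q)\bigr)\right)
\]
exhibits the cyclic sieving phenomenon.
\end{corollary}

\begin{proof}
Let $\xi$ have order $d\mid2n$. If $d\mid n$, use Theorem~\ref{thm:refined} and
Lemma~\ref{lem:center}. Otherwise $\xi^n=-1$, and no word in $\BW(2n,n)$ is fixed. By
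Lemma~\ref{lem:profile}, the polynomial then counts the fixed words
$y\in\BW(2n,n-1)$ of profile $\kappa$.

The rotation is by the odd number $2n/d$ of steps, so it interchanges the two color
classes of the tree of a fixed matching. It therefore fixes exactly one edge, namely
the central one. So $y\mapsto M(y)$ is a bijection from fixed words to fixed
matchings. Pruning such a $y$ strips all leaves as long as two edges remain, so the
profiles agree.
\end{proof}

\section{Case of arbitrary skew shapes}\label{sec:general}

Let $\phi_d$ be the ring homomorphism with $\phi_dh_j=h_{j/d}$ if $d\mid j$ and
$\phi_dh_j=0$ otherwise. It satisfies $\phi_d\phi_e=\phi_{de}$ and
\begin{equation}\label{eq:adjoint}
\langle\phi_dF,G\rangle=\langle F,G(x_1^d,x_2^d,\dotsc)\rangle .
\end{equation}
If $J\subseteq\setZ/N\setZ$ is invariant under adding $N/d$, we write $J/d$ for its
image modulo $N/d$. The next lemma is the classical factorization of skew Schur
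functions, compare \cite[I.5, Example~24]{Mac}.

\begin{lemma}\label{lem:quotient}
For $d\mid N$, either $\phi_ds_\theta=0$, or $\phi_ds_\theta=\pm s_{\theta^{(d)}}$ for a
skew shape $\theta^{(d)}$ with $N/d$ boxes. If $d$ divides all row lengths, then the
second case occurs, with a plus sign. If $\theta$ is not a connected ribbon, then
neither is $\theta^{(d)}$.
\end{lemma}

\begin{proof}
Write $s_\theta=\det(h_{a_i-a'_j})$, where $\theta=\lambda/\mu$, $a_i=\lambda_i-i$ and
$a'_j=\mu_j-j$. Sort the rows and columns by the residues of $a_i$ and $a'_j$ modulo
$d$. After applying $\phi_d$, the matrix is block diagonal. Either its determinant
vanishes, or all blocks are Jacobi--Trudi matrices of skew shapes. Let $\theta^{(d)}$
be the disjoint union of these shapes.

If $a_i\equiv a'_i$ for all $i$, the rows and columns undergo the same permutation.
No block vanishes, since $a_i\geq a'_i$. Lastly, by the Murnaghan--Nakayama rule,
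$\theta$ is a connected ribbon exactly when $\langle s_\theta,p_N\rangle\ne0$. By
\eqref{eq:adjoint} this number equals $\langle\phi_ds_\theta,p_{N/d}\rangle$.
\end{proof}

\subsection{Values at roots of unity}

For $F$ of degree $N$, put
\[
E_F(t,q)=\sum_{J\subseteq[N]}b_J(F)\prod_{j\in J}tq^j .
\]
If $\xi^N=1$, then \eqref{eq:fiber} gives
$E_{s_\theta}(t,\xi)=\sum_kf_k^\theta(\xi)t^k$. The following is a cyclic counterpart
of Pfannerer's refinement of the Murnaghan--Nakayama rule by descents \cite{Pfa22}.

\begin{proposition}\label{prop:evaluation}
If $\xi$ has order $d\mid N$, then $E_F(t,\xi)=E_{\phi_dF}(t^d,1)$.
\end{proposition}

\begin{proof}
Since $\prod_{j=1}^N(1-t\xi^j)=(1-t^d)^{N/d}$, the definition \eqref{eq:b} gives
\[
E_F(t,\xi)=(1-t^d)^{N/d}\sum_{I\ne\emptyset}\langle F,h_I\rangle
\prod_{i\in I}\frac{t\xi^i}{1-t\xi^i}
=(1-t^d)^{N/d}\sum_{M\geq1}\Sigma_Mt^M .
\]
Here $\Sigma_M$ is the sum of $\xi^{i_1+\dotsb+i_M}\langle F,h_I\rangle$ over all
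multisets $1\le i_1\le\dotsb\le i_M\le N$, with $I$ the underlying set. Rotating the
multiset multiplies its term by $\xi^M$. So $\Sigma_M=0$ unless $d\mid M$.

Let $d\mid M$. Put $\alpha_l=i_{l+1}-i_l$ for $l<M$, and $\alpha_M=N-i_M+i_1$. Each weak
composition $\alpha$ of $N$ with $M$ parts arises from exactly $\alpha_M$ multisets.
Moreover $h_I=h_{\alpha_1}\dotsm h_{\alpha_M}$, and
$i_1+\dotsb+i_M\equiv-\sum_ll\alpha_l$ modulo $d$. Therefore
\[
\Sigma_M=\sum_\alpha\alpha_M\,\xi^{-\sum_ll\alpha_l}
\langle F,h_{\alpha_1}\dotsm h_{\alpha_M}\rangle .
\]
The last two factors are unchanged when $\alpha$ is rotated, because $d$ divides $M$
and $N$. We may thus replace $\alpha_M$ by its average $N/M$, which gives
\[
\Sigma_M=\frac NM\,F(\xi^{-1},\dotsc,\xi^{-M})=\frac NM\,(\phi_dF)(1^{M/d}).
\]
The second equality holds for each $h_j$, and hence for all $F$. We conclude that
\[
E_F(t,\xi)=(1-t^d)^{N/d}\sum_{M\ge1}\frac{N/d}{M}(\phi_dF)(1^{M})\,t^{dM}.
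\]
The same formula, applied to $\phi_dF$ and the root of unity $1$, identifies the
right hand side with $E_{\phi_dF}(t^d,1)$.
\end{proof}

This suggests that the subgroup of order $d$ should fix $b_{J/d}(\phi_ds_\theta)$ of
the tableaux with cyclic descent set $J$. It remains to show that some action has
these numbers of fixed points.

\subsection{A representation from the Steinberg torus}

The torus below is studied in \cite{DPS}, and its connection with \eqref{eq:b} is
observed in \cite{ARR}. We use in addition the action of its translations.

\begin{proposition}\label{prop:character}
Let $\theta$ be a skew shape with $N$ boxes which is not a connected ribbon. Let
$J\subseteq\setZ/N\setZ$ be non-empty and invariant under a subgroup $H$. Then the
function on $H$ with value $b_{J/e}(\phi_es_\theta)$ on the elements of order $e$ is the
character of a (possibly zero) representation.
\end{proposition}

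\begin{proof}
Consider the affine Coxeter triangulation of $\mathbb R^N/\mathbb R(1,\dotsc,1)$. Its
vertices are the classes of integer vectors, and the \emph{type} of a vertex is its
coordinate sum modulo $N$. Dividing by the lattice of vertices of type $0$ gives a
torus $\setT$ of dimension $N-1$, on which $S_N$ acts and preserves types.

The cells of $\setT$ with type set $I$ are the set partitions $(B_i)_{i\in I}$ of
$[N]$, where $|B_i|$ is the cyclic distance from $i$ to the next element of $I$.
Translation by $(1,0,\dotsc,0)$ commutes with $S_N$ and has order $N$. It adds $1$ to
all types and to the labels of the blocks. Hence $H$ acts on the subcomplex $\setT_J$
of cells with type set contained in $J$. Put $r=|J|$, so that $\dim\setT_J=r-1$.

Let $U$ be the $S_N$-module with characteristic $s_\theta$. For $\gamma\in H$ of order
$e$, let $\Lambda(\gamma)$ be the alternating trace of $\gamma$ on
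$(C_*(\setT_J)\otimes U)^{S_N}$. We compute it in two ways.

\smallskip\noindent\textbf{On chains:}
Only the $\gamma$-invariant sets $I$ contribute. Ignore orientations for the moment.
Under Schur--Weyl duality, the cells of type set $I$ correspond to
$\bigotimes_{i\in I}\mathrm{Sym}^{|B_i|}V$, and $\gamma$ permutes the factors in
$e$-cycles. The trace of $\gamma$ composed with a diagonal matrix is therefore
$h_{I/e}(x_1^e,x_2^e,\dotsc)$. By \eqref{eq:adjoint}, the trace on the multiplicity
space of $U$ is $\langle\phi_es_\theta,h_{I/e}\rangle$.

The degree gives a sign $(-1)^{|I|-1}$. The orientation gives the sign
$(-1)^{|I|-|I|/e}$ of the permutation $\gamma$ of $I$. Summing over $I$, we get
$\Lambda(\gamma)=(-1)^{r/e-1}b_{J/e}(\phi_es_\theta)$. Equivalently,
\begin{equation}\label{eq:lefschetz}
b_{J/e}(\phi_es_\theta)=\varepsilon(\gamma)\cdot(-1)^{r-1}\Lambda(\gamma),
\end{equation}
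where $\varepsilon(\gamma)=(-1)^{r-r/e}$ is the sign character of $H$ acting on $J$.

\smallskip\noindent\textbf{On homology:}
Each cell is the join of its faces in $\setT_J$ and in $\setT_{J^c}$. So
$\setT\setminus\setT_J$ deformation retracts onto $\setT_{J^c}$, which has dimension
$N-r-1$. By Lefschetz duality,
\[
H_i(\setT,\setT_J)\cong H^{N-1-i}(\setT_{J^c})=0\qquad\text{for }i\le r-1 .
\]
Hence $H_i(\setT_J)\to H_i(\setT)$ is bijective for $i<r-1$ and surjective for
$i=r-1$. Let $Z$ be its kernel in degree $r-1$.

The $S_N$-module $H_i(\setT)$ is the $i^{\text{th}}$ exterior power of the reflection
representation, with characteristic $s_{(N-i,1^i)}$. The group $H$ acts trivially on
it, since $H$ consists of translations. With
$m_i=\langle s_\theta,s_{(N-i,1^i)}\rangle$, the Hopf trace formula gives
\begin{equation}\label{eq:homology}
(-1)^{r-1}\Lambda(\gamma)=\operatorname{tr}\bigl(\gamma\mid(Z\otimes U)^{S_N}\bigr)
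+\sum_{i=0}^{r-1}(-1)^{r-1-i}m_i .
\end{equation}

The last sum is the coefficient of $u^{r-1}$ in $(1+u)^{-1}\sum_im_iu^i$. By the
Littlewood--Richardson rule, $\sum_im_iu^i$ vanishes if $\theta$ contains a $2\times2$
square. Otherwise $\theta$ is a disjoint union of $\ell\geq2$ connected ribbons, and
$\sum_im_iu^i$ is $(1+u)^{\ell-1}$ times a power of $u$. In both cases the sum in
\eqref{eq:homology} is a non-negative integer. So \eqref{eq:homology} is a character
of $H$, and by \eqref{eq:lefschetz} we are done.
\end{proof}

\subsection{Construction of the action}

The next lemma is a form of the criterion of Alexandersson and Amini \cite{AA}.

\begin{lemma}\label{lem:criterion}
Let numbers $a_d$ be given for $d\mid h$. Suppose that for each $d\mid h$, the function
on $C_{h/d}$ with value $a_{de}$ on the elements of order $e$ is the character of a
representation. Then there is a $C_h$-set in which the subgroup of order $d$ fixes
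exactly $a_d$ points, for all $d\mid h$.
\end{lemma}

\begin{proof}
The primitive $e^{\text{th}}$ roots of unity sum to the M\"obius function $\mu(e)$. So a
faithful linear character of $C_{h/d}$ occurs in the given character with multiplicity
\[
o_d=\frac dh\sum_{e\mid h/d}\mu(e)\,a_{de}.
\]
Thus $o_d$ is a non-negative integer. Take $o_d$ orbits of size $h/d$ for each $d$, and
apply M\"obius inversion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear. If $\xi$ has order
$d\mid m$, then Proposition~\ref{prop:evaluation} at $t=1$ gives
$f^\theta(\xi)=\langle\phi_ds_\theta,h_1^{N/d}\rangle$. By Lemma~\ref{lem:quotient},
condition (1) therefore says that for each $d\mid m$, the function $\phi_ds_\theta$ is
either zero or equal to $s_{\theta^{(d)}}$. The same lemma shows that this holds when
$m$ divides all row lengths.

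Assume (1), and let $g$ act on subsets of $\setZ/N\setZ$ by adding $N/m$. Choose a set
$J$ in each orbit of non-empty subsets, and let $H\le C_m$ be its stabilizer, of order
$h$. Put $a_d=b_{J/d}(\phi_ds_\theta)$ for $d\mid h$. If $\phi_ds_\theta=0$, then
$a_{de}=0$ for all $e$. Otherwise $a_{de}=b_{(J/d)/e}(\phi_es_{\theta^{(d)}})$, and this
defines a character of $C_{h/d}$ by Proposition~\ref{prop:character} applied to
$\theta^{(d)}$. So Lemma~\ref{lem:criterion} provides an $H$-set $X_J$ with $a_d$ points
fixed by the subgroup of order $d$.

By \eqref{eq:fiber}, each translate of $J$ is the cyclic descent set of exactly
$a_1=|X_J|$ tableaux. We can therefore identify the tableaux whose cyclic descent set
lies in the orbit of $J$ with $C_m\times_HX_J$, in such a way that $\CDES(g^i,x)=g^iJ$.
Doing so for all orbits defines an action with $\CDES(gT)=\CDES(T)+N/m$.

The subgroup of order $d$ fixes no tableau with cyclic descent set $J$ unless it fixes
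$J$. In that case it fixes $b_{J/d}(\phi_ds_\theta)$ of them. Its fixed points, counted
by cyclic descents, thus have generating function $E_{\phi_ds_\theta}(t^d,1)$. By
Proposition~\ref{prop:evaluation} this equals $\sum_kf_k^\theta(\xi)t^k$ for every $\xi$
of order $d$, which proves (3).
\end{proof}

\begin{problem}
Find an explicit action as in Theorem~\ref{thm:main} for shapes with three or more rows.
The proof predicts that the tableaux with cyclic descent set $J$ which are fixed by the
subgroup of order $d$ are in bijection with the tableaux of shape $\theta^{(d)}$ with
cyclic descent set $J/d$.
\end{problem}

\end{document}
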